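# A short proof of Pushnitski's singular value asymptotics for Toeplitz operators on the Bergman space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski found the asymptotics of the singular values of Bergman space Toeplitz operators whose symbols decay like a power at the boundary. We give a short, elementary proof. Cut the monomials into blocks of lengths 1, 2, 3, … and take the discrete Fourier transform of each block. In the resulting orthonormal basis, all these operators are diagonal up to a negligible error, and the theorem follows by counting roots of unity.

## 1. Introduction

Equip the unit disc $\mathbb D$ with normalised area measure and the unit circle $\mathbb T$ with normalised arc length $\sigma$. The Bergman space $B^2\subset L^2(\mathbb D)$ has the orthonormal basis
$$e_j(z)=\sqrt j\,z^{j-1},\qquad j\ge1 .$$
Let $P$ be the orthogonal projection onto $B^2$. For $\varphi\in L^\infty(\mathbb D)$, the Toeplitz operator on $B^2$ is $T(\varphi)f=P(\varphi f)$. The singular values of a compact operator are denoted by $s_0\ge s_1\ge\cdots$.

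Fix $\gamma>0$ and put
$$c=2^{-\gamma}\Gamma(\gamma+1),\qquad C(g)=c\Big(\int_{\mathbb T}|g|^{1/\gamma}\,d\sigma\Big)^{\gamma}.$$

**Theorem 1** (Pushnitski [P, Theorem 1.1]). *Let $\varphi\in L^\infty(\mathbb D)$, and let $g:\mathbb T\to\mathbb C$ be continuous. Suppose that*
$$\sup_{\zeta\in\mathbb T}\big|(1-r)^{-\gamma}\varphi(r\zeta)-g(\zeta)\big|\to0\qquad(r\to1).$$
*Then $s_n(T(\varphi))=C(g)\,n^{-\gamma}+o(n^{-\gamma})$.*

### Previous work

The only proof of Theorem 1 that I know in the literature is the original one. It rests on the Birman–Solomyak theorem on sums of asymptotically orthogonal operators [BS2, PY]. Operators associated with separated arcs are shown to be asymptotically orthogonal, using the Bergman kernel and the rapid decay of singular values of smooth kernels. Weak Schatten class estimates extend this to touching arcs. The formula is then proved in turn for arcs, for step functions, for continuous angular factors and for general symbols.

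Asymptotic orthogonality also underlies later work on logarithmically decaying symbols [KKNT] and on Hankel operators [BEMN]. A second method, reduction to a pseudodifferential operator, was used by Raikov [R] on the Fock space and by Bruneau and Raikov [BR] on harmonic Bergman spaces. The latter obtain a sharp remainder when the boundary factor is smooth and positive. For positive symbols, El-Fallah and El Ibbaoui [EE] determine the order of decay of the eigenvalues in much greater generality.

### What is new

The contribution of this paper is a direct proof, which exhibits approximate eigenvectors. Split the positive integers into consecutive blocks
$$I_1=\{1\},\quad I_2=\{2,3\},\quad I_3=\{4,5,6\},\quad\dots,\qquad |I_m|=m.$$
For $k\in I_m$ define
$$\omega_k=e^{2\pi ik/m},\qquad u_k=\frac1{\sqrt m}\sum_{j\in I_m}\omega_k^{-j}e_j .$$
As $k$ runs through $I_m$, the point $\omega_k$ runs through the $m$-th roots of unity. The discrete Fourier transform is unitary, so $(u_k)_{k\ge1}$ is an orthonormal basis of $B^2$. It depends on neither $\varphi$ nor $\gamma$.

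**Theorem 2.** *Under the hypotheses of Theorem 1, $T(\varphi)=D+E$, where*
$$Du_k=c\,k^{-\gamma}g(\omega_k)\,u_k\qquad\text{and}\qquad s_n(E)=o(n^{-\gamma}).$$

Section 2 proves both theorems. It treats the general symbol at once, without decomposing or approximating it. It needs no asymptotic orthogonality, no kernel estimates, no pseudodifferential calculus and no Szegő-type limit theorem. The only operator theory used is the pair of textbook inequalities [BS1, Chapter 11]
$$s_{p+q}(A+B)\le s_p(A)+s_q(B),\qquad n\,s_n(A)^2\le\|A\|_{\mathrm{HS}}^2=\sum_k\|Av_k\|^2, \tag{1}$$
where $(v_k)$ is any orthonormal basis.

Section 3, which is not needed for Theorem 1, gives three by-products: the eigenvalue formula stated without a detailed proof in [P], the banded matrix theorem of [P], and an extension to bounded measurable $g$.

The ingredients have classical sources. Blockwise Fourier transforms come from the circulant approximation of Toeplitz matrices [G] and from the theory of locally Toeplitz matrices [KMS, T]. Inequality (5) is the device used in the proof of Korovkin's theorem. Step 5 is Ky Fan's perturbation argument [F].

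## 2. Proof of Theorems 1 and 2

Write $\varphi=w\psi$ with $w(z)=(1-|z|)^\gamma$. By hypothesis, after a change on a null set, there is a constant $M$ with $|\psi|\le M$ and $|g|\le M$.

If $j$ and $k$ lie in the same block, then $j\ge k/2$, and $j/k\to1$ uniformly as $k\to\infty$. Let $H_n$ be the closed span of $\{e_j:j\ge n/2\}$. It contains $u_k$ for all $k\ge n$, and it is invariant under multiplication by $z$.

### Step 1. The function $u_k$ concentrates at $\omega_k$

Let $S$ be the shift $Se_j=e_{j+1}$, and let $k\in I_m$. In $Su_k-\omega_ku_k$ everything cancels except the two end terms, so this vector has norm $\sqrt{2/m}$. Since $ze_j=\sqrt{j/(j+1)}\,Se_j$, we also have $\|zu_k-Su_k\|\to0$. Therefore
$$\|(z-\omega_k)u_k\|\to0\qquad(k\to\infty). \tag{2}$$

### Step 2. The $u_k$ are approximate eigenvectors

For $a>0$, the beta integral gives
$$\big\langle(1-|z|)^ae_j,e_j\big\rangle=2j\int_0^1r^{2j-1}(1-r)^a\,dr=\frac{\Gamma(a+1)\Gamma(2j+1)}{\Gamma(2j+a+1)}\sim\frac{\Gamma(a+1)}{(2j)^{a}} .$$
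The monomials are orthogonal with respect to every radial weight. So the case $a=\gamma$ shows that $T(w)e_j=d_je_j$ with $d_j\sim cj^{-\gamma}$. Hence, for $k\in I_m$,
$$\|T(w)u_k-ck^{-\gamma}u_k\|\le\max_{j\in I_m}|d_j-ck^{-\gamma}|=o(k^{-\gamma}). \tag{3}$$
The case $a=2\gamma$ gives a constant $K$, depending only on $\gamma$, such that
$$\|wf\|\le Kn^{-\gamma}\|f\|\qquad(f\in H_n). \tag{4}$$

Let $\varepsilon>0$. By the hypothesis and the uniform continuity of $g$, there is $\delta>0$ such that $|\psi(z)-g(\omega)|\le\varepsilon$ whenever $z\in\mathbb D$, $\omega\in\mathbb T$ and $|z-\omega|<\delta$. Thus
$$|\psi(z)-g(\omega)|\le\varepsilon+\frac{2M}{\delta}|z-\omega|\qquad\text{for all }z\in\mathbb D,\ \omega\in\mathbb T. \tag{5}$$
Both $u_k$ and $(z-\omega_k)u_k$ lie in $H_k$. Using $\|P\|=1$, then (5) and (4), we get
$$\begin{aligned}\|T(\varphi)u_k-g(\omega_k)T(w)u_k\|&\le\|(\psi-g(\omega_k))\,wu_k\|\\&\le Kk^{-\gamma}\Big(\varepsilon+\frac{2M}{\delta}\|(z-\omega_k)u_k\|\Big).\end{aligned}$$
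By (2), and because $\varepsilon$ is arbitrary, the left side is $o(k^{-\gamma})$. Together with (3), this shows that $E=T(\varphi)-D$ satisfies
$$\|Eu_k\|=o(k^{-\gamma}). \tag{6}$$

### Step 3. The error is negligible

Let $Q_n$ be the orthogonal projection onto the closed span of $\{u_k:k>n\}$, which is a subspace of $H_n$. By (4) and the definition of $D$,
$$\|EQ_n\|\le\beta n^{-\gamma} \tag{7}$$
with $\beta=M(K+c)$. In particular, $E$ is compact. For an integer $L\ge2$ write
$$E=E(1-Q_n)+E(Q_n-Q_{Ln})+EQ_{Ln}.$$
The first term has rank at most $n$. The second has squared Hilbert–Schmidt norm at most $Ln\sup_{k>n}\|Eu_k\|^2$. The third has norm at most $\beta(Ln)^{-\gamma}$. So (1) gives
$$n^\gamma s_{2n}(E)\le\sqrt L\,\sup_{k>n}k^\gamma\|Eu_k\|+\beta L^{-\gamma}. \tag{8}$$
Let $n\to\infty$, using (6), and then let $L\to\infty$. We obtain $s_{2n}(E)=o(n^{-\gamma})$, and so $s_n(E)=o(n^{-\gamma})$ by monotonicity. This proves Theorem 2.

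### Step 4. Counting the singular values of $D$

Put $h=|cg|^{1/\gamma}$ and $\kappa=\int h\,d\sigma$. The number of singular values of $D$ exceeding $t^{-\gamma}$ is
$$N(t)=\#\{k:\ k<t\,h(\omega_k)\}.$$
An arc $J\subset\mathbb T$ contains $m\sigma(J)+O(1)$ of the $m$-th roots of unity. The integers $k<x$ meet $O(\sqrt x)$ blocks, each of length $O(\sqrt x)$, and fill all but the last of them. Hence
$$\#\{k<x:\ \omega_k\in J\}=x\,\sigma(J)+O(\sqrt x).$$
Partition $\mathbb T$ into finitely many arcs $J$, and apply this with $x=t\inf_Jh$ and with $x=t\sup_Jh$. As $t\to\infty$, every limit point of $N(t)/t$ lies between the lower and upper Darboux sums of $h$ for this partition. Since $h$ is continuous, $N(t)/t\to\kappa$.

For $a>0$, the inequality $n^\gamma s_n(D)>a^\gamma$ is equivalent to $N(n/a)>n$. For large $n$ it therefore holds if $a<\kappa$ and fails if $a>\kappa$. Thus
$$n^\gamma s_n(D)\to\kappa^\gamma=C(g).$$

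### Step 5. Conclusion

Fix $0<\eta<1$ and let $q=\lfloor\eta n\rfloor$. By (1),
$$s_{n+q}(D)-s_q(E)\le s_n(T(\varphi))\le s_{n-q}(D)+s_q(E).$$
Put $\rho=\limsup n^\gamma s_n(E)$. Then every limit point of $n^\gamma s_n(T(\varphi))$ lies between
$$(1+\eta)^{-\gamma}C(g)-\eta^{-\gamma}\rho\qquad\text{and}\qquad(1-\eta)^{-\gamma}C(g)+\eta^{-\gamma}\rho. \tag{9}$$
By Step 3, $\rho=0$. Letting $\eta\to0$ proves Theorem 1. $\qquad\blacksquare$

## 3. By-products

### Positive and negative eigenvalues

For a compact self-adjoint operator $A$, let $\lambda_0^\pm(A)\ge\lambda_1^\pm(A)\ge\cdots$ be the positive eigenvalues of $\pm A$, followed by zeros if there are only finitely many. For real $g$, write $g_\pm=\max(\pm g,0)$.

**Corollary 3.** *If $\varphi$ in Theorem 1 is real, then $n^\gamma\lambda_n^\pm(T(\varphi))\to C(g_\pm)$.*

*Proof.* Now $D$ and $E$ are self-adjoint. Step 4 with $h=(cg_\pm)^{1/\gamma}$ gives $n^\gamma\lambda_n^\pm(D)\to C(g_\pm)$. In Step 5, replace (1) by Weyl's inequality $\lambda^\pm_{p+q}(A+B)\le\lambda_p^\pm(A)+s_q(B)$ [BS1, Section 9.2]. $\qquad\blacksquare$

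### Banded matrices

**Corollary 4** ([P, Theorem 1.2]). *Let $A=(a_{j,k})$ be a matrix on $\ell^2$ with $a_{j,k}=0$ for $|j-k|>R$. Suppose that $j^\gamma a_{j,j+l}\to b_l$ as $j\to\infty$ for each $|l|\le R$, and put $b(\zeta)=\sum_{|l|\le R}b_l\zeta^l$. Then*
$$n^\gamma s_n(A)\to\Big(\int_{\mathbb T}|b|^{1/\gamma}d\sigma\Big)^\gamma .$$
*If $A$ is self-adjoint, the same holds with $\lambda_n^\pm$ and $b_\pm$ in place of $s_n$ and $|b|$.*

*Proof.* We may index the standard basis $(e_j)$ of $\ell^2$ from $1$. Define $u_k$ as before, and let $k\in I_m$. Consider the $j$-th coordinate of
$$Au_k-k^{-\gamma}b(\overline{\omega_k})u_k .$$

- If $\{j-R,\dots,j+R\}\subset I_m$, then $(u_k)_{j+l}=\omega_k^{-l}(u_k)_j$ for $|l|\le R$. So the coordinate is $o(k^{-\gamma}m^{-1/2})$, uniformly in $j$.
- If this set misses $I_m$, the coordinate is zero.
- At most $4R$ coordinates remain, and each is $O(k^{-\gamma}m^{-1/2})$.

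Thus (6) holds for $E=A-D$, where $Du_k=k^{-\gamma}b(\overline{\omega_k})u_k$. The bound (7) also holds for some $\beta$, because $A$ is a sum of $2R+1$ weighted shifts with weights $O(j^{-\gamma})$. Steps 3–5 and the proof of Corollary 3 now apply, with $b(\overline\omega)$ in place of $cg(\omega)$. $\qquad\blacksquare$

### Measurable boundary values

It is remarked in [P] that $g$ may be Riemann integrable. In fact, neither regularity of $g$ nor uniform convergence is needed.

**Corollary 5.** *Let $\varphi=w\psi$, where $\psi$ is a Borel function with $|\psi|\le M$. Suppose that the functions $\psi_r(\zeta)=\psi(r\zeta)$ converge in measure on $\mathbb T$ to a function $g$ as $r\to1$. Then $n^\gamma s_n(T(\varphi))\to C(g)$. If $\varphi$ is real, then also $n^\gamma\lambda^\pm_n(T(\varphi))\to C(g_\pm)$.*

*Proof.* By bounded convergence, $\psi_r\to g$ in $L^2(\sigma)$. Let $g_\nu$ be the Fejér means of $g$. They are continuous, bounded by $M$, real if $g$ is real, and converge to $g$ in $L^2(\sigma)$. In particular, $C(g_\nu)\to C(g)$.

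Put $\varphi_\nu(r\zeta)=(1-r)^\gamma g_\nu(\zeta)$ and $E_\nu=T(\varphi-\varphi_\nu)$. Then
$$\|E_\nu e_k\|^2\le2k\int_0^1r^{2k-1}(1-r)^{2\gamma}\,\|\psi_r-g_\nu\|_{L^2(\sigma)}^2\,dr .$$
For any $r_0<1$, the contribution of $r\le r_0$ is exponentially small in $k$. Since $\|we_k\|\le Kk^{-\gamma}$, it follows that
$$\limsup_{k\to\infty}k^\gamma\|E_\nu e_k\|\le K\|g-g_\nu\|_{L^2(\sigma)} .$$

The derivation of (8) from (7) works in any orthonormal basis. Apply it to $E_\nu$ in the basis $(e_k)$, where (7) holds with $\beta=2MK$ by (4). For every $L\ge2$ this gives
$$\rho_\nu:=\limsup_{n\to\infty}n^\gamma s_n(E_\nu)\le2^\gamma K\big(\sqrt L\,\|g-g_\nu\|_{L^2(\sigma)}+2ML^{-\gamma}\big).$$
Hence $\rho_\nu\to0$.

Theorem 1 applies to $\varphi_\nu$. So Step 5, applied to $T(\varphi)=T(\varphi_\nu)+E_\nu$, gives the bounds (9) with $C(g_\nu)$ and $\rho_\nu$ in place of $C(g)$ and $\rho$. Let $\nu\to\infty$, and then $\eta\to0$. For real $\varphi$, argue in the same way using Corollary 3 and Weyl's inequality. $\qquad\blacksquare$
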